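\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[centering, hmargin=1in, vmargin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\UU}{\mathbb U}
\DeclareMathOperator{\kum}{Kum}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Aut}{Aut}

\title{Covers of Kummer surfaces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Mehran classified the K3 surfaces that map rationally with degree two onto a given Kummer surface. We extend the classification to every degree. In Picard number at least $19$, it accounts for all rational maps. In Picard numbers $17$ and $18$, it accounts for all maps composed of double covers and isogenies of abelian surfaces. We also classify the Galois covers of prime degree of an arbitrary K3 surface by K3 surfaces, and we show that every Kummer surface of Picard number $17$ carries exactly $373$ even eights up to automorphisms.
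\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a complex abelian surface and let $\kum(A)$ be its Kummer surface, the minimal resolution of $A/\{\pm1\}$. Which K3 surfaces $X$ cover $\kum(A)$ can often be read off from the period lattices $T_X$ and $T_A$. Morrison showed that a Hodge isometry $T_X\simeq T_A$ gives rise to a rational map $X\dashrightarrow \kum(A)$ of degree two (\cite{Mo}). Mehran then found all the K3 surfaces with a map of degree two onto $\kum(A)$. They are given by the Hodge embeddings $T_X\hookrightarrow T_A$ with
$$T_A/T_X\simeq(\Z/2\Z)^\alpha,\qquad 0\le\alpha\le4,$$
subject to a further $2$-adic congruence (\cite[Theorem 3.1]{Me}).

For maps of unspecified degree, Ma, following Inose and Nikulin, proved that $X$ dominates $\kum(A)$ exactly when $T_X\otimes\Q$ and $T_A\otimes\Q$ are Hodge isometric up to a scalar (\cite{In}, \cite{N4}, \cite{Ma}). However, this criterion does not tell which degrees occur, nor which surfaces $X$ occur in a given degree.

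The aim of this paper is to study these questions. If $\tau:X\dashrightarrow Y=\kum(A)$ has degree $d$, then $\tau_*$ is a Hodge embedding
\begin{equation}\label{star}
T_X(d)\hookrightarrow T_Y\quad\textrm{whose cokernel is killed by } d. \tag{$*$}
\end{equation}
We prove that, \emph{if $\rho(Y)\ge19$, then for every $d$, every embedding \eqref{star} is induced by a rational map of degree $d$.} The same holds if $\rho(Y)=18$ and $d$ is a power of two. It also holds for every $d$ if $X$ is a Kummer surface and $A$ is a general jacobian (corollary \ref{all maps}).

These statements follow from a classification valid for all Kummer surfaces and all degrees (theorem \ref{main}). An embedding \eqref{star} comes from a composition of double covers and of maps induced by isogenies of abelian surfaces if and only if
$$\textrm{the order of its cokernel divides } d^4$$
and it extends to $U^3\otimes\Z_p$ for every odd prime $p$ dividing $d$. For $d=2$ this is the bound $\alpha\le4$, so Mehran's theorem is recovered, and her congruence turns out to be superfluous. The two kinds of maps that we compose were already used in \cite{In}, \cite{N4} and \cite{Ma}, and towers of double covers in Picard number nine were constructed in \cite{CG}. The new point is the exact control of the degree. In Picard numbers $17$ and $18$ there are also maps of other kinds, and we do not classify all of them (remark \ref{open}).

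The intermediate surfaces of a tower need not be Kummer surfaces. We therefore begin with a criterion, in terms of quadratic forms over finite fields, for a K3 surface to be a Galois cover of prime degree of an \emph{arbitrary} K3 surface (theorem \ref{prime}). In the last part of the paper we classify the double covers themselves, rather than the covering surfaces. This determines the even eights of any Kummer surface up to automorphisms (theorem \ref{eights}).

\section{Lattices and automorphisms of K3 surfaces}

In this section, we fix the notation and collect the results to be used later. A lattice is a free module of finite rank over $\Z$ or $\Z_p$ with a non-degenerate integral symmetric form $x\cdot y$. We put $q(x)=\frac12x\cdot x$, so that a lattice is even when $q$ is integral. We write $L(m)$ for $L$ with the form multiplied by $m$, $L^*$ for the dual lattice, and $l_p(L)$ for the minimal number of generators of the $p$-part of $D_L=L^*/L$. The hyperbolic plane is denoted by $U$, and
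$$\UU_p=U^3\otimes\Z_p.$$

A \emph{quadratic space} over $\F_p$ is allowed to be degenerate. An embedding of quadratic spaces is an injective linear map preserving the quadratic form. Let $H=(U/pU,q)$. A \emph{Lagrangian} of $H^m$ is a subspace of dimension $m$ on which $q$ vanishes. By Witt's theorem, which also holds for $p=2$, two embeddings of a quadratic space into $H^m$ differ by an isometry of $H^m$.

\begin{lemma}\label{finite}
A quadratic space $V$ of dimension at most $m$ embeds into $H^m$. For every such embedding, some Lagrangian meets $V$ trivially.
\end{lemma}
\begin{proof}
Enlarging $V$, we may assume that $\dim V=m$. Write $q(x)=\beta(x,x)$ with $\beta$ bilinear. Then $x\mapsto(x,\beta(x,\cdot))$ embeds $V$ into $V\oplus V^*\simeq H^m$, transversally to the Lagrangian $V^*$. Witt's theorem concludes the proof.
\end{proof}

\begin{theorem}[{\cite[91:2]{OM}, \cite[\S4]{Kn}}]\label{local}
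\begin{enumerate}
\item The maximal even lattices in a non-degenerate quadratic space over $\Q_p$ are all isometric. In particular, every even lattice in $U^3\otimes\Q_p$ is contained in a lattice isometric to $\UU_p$.
\item If $p$ is odd, two primitive embeddings of a $\Z_p$-lattice into $\UU_p$ differ by an isometry of $\UU_p$.
\end{enumerate}
\end{theorem}

\noindent Note that the isometry class of $U^3\otimes\Q_p$ is unchanged by rescaling, and that of $\UU_p$ is unchanged by rescaling by a unit.

\begin{theorem}[{\cite[Theorem 1.14.2]{N3}}]\label{genus}
Let $K$ be an even indefinite lattice such that
\begin{enumerate}
\item $\rk K\ge l_p(K)+2$ for all odd $p$,
\item if $\rk K=l_2(K)$, then $K\otimes\Z_2$ has an orthogonal summand $J(2)$, with $J$ even unimodular of rank two.
\end{enumerate}
Then $K$ is unique in its genus and $O(K)\to O(D_K)$ is surjective.
\end{theorem}

\noindent Consequently, an isometry between two primitive sublattices of the K3 lattice extends to the whole lattice as soon as one of the two orthogonal complements satisfies these hypotheses (\cite[\S1.5]{N3}).

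All our surfaces are complex and projective. The period lattice $T_X$ is the orthogonal complement of $\NS(X)$ in $\mathrm H^2(X,\Z)=\mathrm H_2(X,\Z)$. We use the surjectivity of the period map and the Torelli theorem (\cite{Hu}). The latter says that a Hodge isometry $\mathrm H^2(X,\Z)\to \mathrm H^2(X',\Z)$ of K3 surfaces which sends some K\"ahler class to a K\"ahler class is induced by a unique isomorphism. Any Hodge isometry acquires this property after composition with $\pm w$, for some $w$ in the Weyl group of $X'$. The Weyl group acts trivially on $T_{X'}$.

\begin{theorem}[{\cite[Corollary 2.10]{Mo}, \cite[Proposition 6.2]{Mu}}]\label{large}
Let $r\le 9$. Every even lattice of signature $(2,r-2)$ embeds primitively into the K3 lattice. Every Hodge isometry between period lattices of rank $r$ of K3 surfaces is induced by an isomorphism.
\end{theorem}

\noindent In particular, if $Y$ is a K3 surface with $\rho(Y)\ge13$, then any even lattice obtained by rescaling positively a subgroup of finite index of $T_Y$ is the period lattice of a unique K3 surface.

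\begin{definition}
A \emph{similitude of degree $d$} is a morphism of Hodge structures $\phi:T_X\to T_Y$ such that $\phi(x)\cdot\phi(y)=d\,(x\cdot y)$ and $dT_Y\subset\phi(T_X)$.
\end{definition}

Period lattices are birational invariants. Hence a dominant rational map of K3 surfaces $\tau:X\dashrightarrow Y$, of degree $d$, induces functorially two adjoint maps $\tau_*$ and $\tau^*$ between them, with $\tau_*\tau^*=d$. As $T_X\otimes\Q$ is an irreducible Hodge structure, $\tau_*$ is a similitude of degree $d$. We identify $T_{\kum(A)}$ with $T_A(2)$ by push-forward along $A\dashrightarrow\kum(A)$ (\cite{N1}). The lattice $T_A$ is primitive in $\mathrm H_2(A,\Z)\simeq U^3$ and has rank at most five.

\begin{theorem}[{\cite{N2}, \cite{Mo}, \cite{GS}}]\label{symplectic}
Symplectic automorphisms of K3 surfaces of prime order $p$ exist exactly for $p\le7$. Let $\sigma$ be such an automorphism of $X$, and let $n=24/(p+1)$.
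\begin{enumerate}
\item The invariant lattice of $\sigma$ contains $T_X$ and is the lattice $\Lambda_p$ of the table below. Its orthogonal complement $\Omega_p$ is negative definite and has no vector of square $-2$. Moreover $\Omega_2\simeq E_8(-2)$.
\item The minimal resolution $Y$ of $X/\sigma$ is a K3 surface. The exceptional curves span a lattice $A_{p-1}(-1)^n$, which has index $p$ in its primitive closure $N_p\subset\NS(Y)$.
\end{enumerate}
\end{theorem}

Put $L_p=\Lambda_p^*(p)$. The subgroup $\Lambda_p$ of $L_p$ is then equal to $pL_p^*$. We attach to $L_p$ two quadratic spaces over $\F_p$,
$$\mathcal V_p=(L_p/pL_p^*,\ q)\quad\textrm{and}\quad \mathcal W_p=(pL_p^*/pL_p,\ q/p).$$
In the table, $H'$ is the anisotropic plane over $\F_3$, $[x^2]$ is a line with the form $x^2$, and $K_7=\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$.

\begin{center}
{\renewcommand{\arraystretch}{1.3}
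\begin{tabular}{ccccc}
\hline
$p$&$\Lambda_p$&$L_p$&$\mathcal V_p$&$\mathcal W_p$\\ \hline
$2$&$U^3\oplus E_8(-2)$&$U(2)^3\oplus E_8(-1)$&$H^4$&$H^3$\\
$3$&$U\oplus U(3)^2\oplus A_2(-1)^2$&$U(3)\oplus U^2\oplus A_2(-1)^2$&$H^2\oplus H'$&$H\oplus H'$\\
$5$&$U\oplus U(5)^2$&$U(5)\oplus U^2$&$H^2$&$H$\\
$7$&$U(7)\oplus K_7$&$U\oplus K_7$&$H\oplus[x^2]$&$[x^2]$\\ \hline
\end{tabular}}
\end{center}
\medskip

\noindent The next lemma is due to Nikulin for $p=2$ (\cite{N4}); see \cite{GP} for $p=3$. We include a proof covering all cases.

\begin{lemma}\label{quotient}
The quotient map $\tau:X\dashrightarrow Y$ identifies $L_p$ with $N_p^\perp$. Under this identification, $T_Y=L_p\cap(T_X\otimes\Q)$ and $\tau_*T_X=T_Y\cap pL_p^*$.
\end{lemma}
\begin{proof}
Represent the classes of $\mathrm H_2(X,\Z)$ by cycles avoiding the fixed points of $\sigma$. This shows that $\tau_*$ takes values in $N_p^\perp$, that $\tau_*\sigma_*=\tau_*$, and that $\tau_*x\cdot\tau_*y=\sum_{i=0}^{p-1} x\cdot\sigma_*^iy$. By unimodularity, the orthogonal projection of $\mathrm H_2(X,\Z)$ to $\Lambda_p\otimes\Q$ has image $\Lambda_p^*$. So $\tau_*$ factors through an embedding $L_p\hookrightarrow N_p^\perp$. Both lattices have rank $22-n(p-1)$ and determinant $\pm p^{n-2}$, hence they are equal. The last assertions hold because $T_Y$ is primitive in $N_p^\perp$ and $T_X$ is primitive in $\Lambda_p$.
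\end{proof}

\section{Classification theorem in prime degree}

In this section, $Y$ is an arbitrary K3 surface. A rational map is Galois if the extension of function fields is, as is always the case in degree two. For $p=2$, Nikulin described the possible pairs of period lattices by means of discriminant forms (\cite[\S2.2]{N4}), and Mehran's proof rests on this description. We use instead two quadratic spaces over $\F_p$, which are much easier to follow along a tower.

\begin{theorem}\label{prime}
Let $X$ and $Y$ be K3 surfaces and let $\phi:T_X\to T_Y$ be a similitude of prime degree $p$. Put $T=T_Y$ and $S=\phi(T_X)$. There is a Galois rational map $\tau:X\dashrightarrow Y$ of degree $p$ with $\tau_*=\pm\phi$ if and only if $p\le7$ and
\begin{enumerate}
\item $\rk T<\rk L_p$ and $S\cdot T\subset p\Z$,
\item $(T/S,\,q)$ embeds into $\mathcal V_p$ and $(S/pT,\,q/p)$ embeds into $\mathcal W_p$,
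\item $(T/\ell T,\,q)$ embeds into $(L_p/\ell L_p,\,q)$ for every prime $\ell\ne p$.
\end{enumerate}
\end{theorem}

\noindent The forms in (2) are well defined by (1) and because $q(S)\subset p\Z$. Since $L_2/\ell L_2\simeq H^7$ and $L_3/\ell L_3\simeq H^5$, condition (3) is automatic if $p=2$ and $\rk T\le7$, or if $p=3$ and $\rk T\le5$. If $\rho(Y)\ge13$, theorem \ref{large} allows us to take $\tau_*=\phi$.

\begin{proof}
The Galois group of $\tau$ acts on $X$ by symplectic automorphisms. By lemma \ref{quotient}, $T$ is then primitive in $L_p$ and $S=T\cap pL_p^*$. The three conditions follow, the inequality being strict because $T$ has two positive squares and $L_p$ has three.

Conversely, assume (1), (2) and (3), and write $L=L_p$.

\noindent\textit{Claim:} There is a primitive embedding $T\subset L$ such that $S=T\cap pL^*$.

\noindent\textit{Proof of the claim:} By lemma \ref{hensel} below, for every prime $\ell$ there is a primitive embedding $j_\ell:T\otimes\Z_\ell\to L\otimes\Z_\ell$, and we may assume that the preimage of $pL^*\otimes\Z_p$ under $j_p$ is $S\otimes\Z_p$. By (1), there is also an embedding over $\mathbb R$. The Hasse--Minkowski theorem (\cite[66:3]{OM}) gives an inclusion $T\otimes\Q\subset L\otimes\Q$. By Witt's theorem, its completion at $\ell$ is $g_\ell j_\ell$ for some isometry $g_\ell$ of $L\otimes\Q_\ell$. For almost all $\ell$ the inclusion is already integral and primitive, so we may take it as $j_\ell$ and put $g_\ell=1$. The lattices $g_\ell(L\otimes\Z_\ell)$ are then the completions of a lattice in the genus of $L$, which contains $T$ in the required way. It is isometric to $L$ by theorem \ref{genus}. This proves the claim.

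The claim embeds $T_X\simeq S(1/p)$ primitively into $\Lambda_p$, the invariant lattice of an isometry $\sigma$ of order $p$ of the K3 lattice. Let $X'$ be a marked K3 surface with period lattice $T_X$, and let $K$ be the orthogonal complement of $T_X$ in $\Lambda_p$. A $(-2)$-class of $\NS(X')$ orthogonal to $K$ would lie in $\Omega_p$, which is impossible. So $K\otimes\mathbb R$ contains a vector of the positive cone which is orthogonal to no $(-2)$-class of $\NS(X')$. After changing the marking by an element of the Weyl group, this vector is a K\"ahler class. Then $\sigma$ is induced by a symplectic automorphism of $X'$. Let $\tau':X'\dashrightarrow Y'$ be the quotient map. By lemma \ref{quotient}, there are Hodge isometries
$$T_{X'}\simeq T_X\quad\textrm{and}\quad T_{Y'}\simeq T_Y$$
which transform $\tau'_*$ into $\phi$.

It remains to see that they are induced, up to sign, by isomorphisms. If $p$ is odd, then $\rk T\le9$ and theorem \ref{large} applies. If $p=2$, it is enough to check the hypotheses of theorem \ref{genus} for $\NS(X')\supset E_8(-2)$ and for $\NS(Y')\supset N_2$. The first one holds because $E_8(-2)$ and $N_2$ have rank eight and are unimodular at odd primes. As $|D_{N_2}|=2^6$, the form on $N_2$ is non-zero modulo $2$, so the second one is empty for $\NS(Y')$. Finally, if $\rk\NS(X')=l_2(\NS(X'))$, then $\NS(X')(1/2)$ is integral, and its unimodular sublattice $E_8(-1)$ splits off. Hence $U(2)\otimes\Z_2$ splits off $\NS(X')\otimes\Z_2$.
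\end{proof}

\begin{lemma}\label{hensel}
Let $L'$ and $L''$ be even unimodular $\Z_p$-lattices and let $T$ be a free $\Z_p$-module of finite rank with a quadratic form $q:T\to\Z_p$, possibly degenerate.
\begin{enumerate}
\item If $T/pT$ embeds into $L'/pL'$, then $T$ embeds primitively into $L'$.
\item Let $pT\subset S\subset T$ with $S\cdot T\subset p\Z_p$ and $q(S)\subset p\Z_p$. If $(T/S,q)$ embeds into $L'/pL'$ and $(S/pT,q/p)$ embeds into $L''/pL''$, then there is a primitive embedding $j:T\to L=L'\oplus L''(p)$ with $j^{-1}(pL^*)=S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is Hensel's lemma. Lift the given embedding to a split injection $j:T\to L'$. Suppose that $q(x)-q(jx)=p^n\beta(x,x)$, with $n\ge1$ and $\beta$ bilinear. As $L'$ is unimodular, $\beta(x,y)=jx\cdot hy$ for some linear map $h:T\to L'$. Then $j+p^nh$ preserves $q$ modulo $p^{n+1}$. We iterate and pass to the limit.

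(2) Choose a decomposition of modules $T=T'\oplus T''$ with $S=pT'\oplus T''$. By (1), there is a primitive embedding $j'':(T'',q/p)\to L''$. Choose a linear map $h:T'\to L''$ such that the product of $hx$ and $j''y$ in $L''$ is $(x\cdot y)/p$, for all $x\in T'$ and $y\in T''$. The form $q(x)-p\,q_{L''}(hx)$ on $T'$ is congruent to $q$ modulo $p$. By (1) again, $T'$ with this form has a primitive embedding $j'$ into $L'$. The map
$$j(x+y)=(j'x,\ hx+j''y)$$
preserves $q$ and is injective modulo $p$. The preimage of $pL^*=pL'\oplus L''$ is $S$.
\end{proof}

\begin{corollary}\label{two}
A K3 surface $X$ has a rational map of degree two onto $\kum(A)$ if and only if there is a Hodge embedding $T_X\hookrightarrow T_A$ with cokernel $(\Z/2\Z)^\alpha$, $0\le\alpha\le4$. Every such embedding is induced by a map of degree two.
\end{corollary}
\begin{proof}
Here $T=T_A(2)$, so (1) and (3) hold. The space $S/2T$ is a subspace of $\mathrm H_2(A,\F_2)\simeq H^3$. The form on $T/S$ is zero, so $T/S$ embeds into $H^4$ exactly when $\alpha\le4$.
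\end{proof}

\section{Classification theorem in arbitrary degree}

We now turn to maps of any degree onto a Kummer surface. An isogeny $g:B\to A$ of abelian surfaces induces a rational map $\kum(B)\dashrightarrow\kum(A)$ of the same degree, which acts as $g_*$ on period lattices.

\begin{definition}
A rational map of K3 surfaces is \emph{elementary} if it is a composition of rational maps of degree at most two between K3 surfaces and of maps induced by isogenies of abelian surfaces.

Let $p$ be an odd prime. A similitude $\phi:T_X\to T_Y$ of degree $d$ \emph{extends at $p$} if, for some primitive embeddings of $T_X\otimes\Z_p$ and $T_Y\otimes\Z_p$ into $\UU_p$, it is the restriction of a linear map $\Phi:\UU_p\to\UU_p$ which multiplies the form by $d$.
\end{definition}

\noindent Proposition \ref{explicit} below gives simple tests for this property.

\begin{theorem}\label{main}
Let $X$ be a K3 surface, let $Y=\kum(A)$ and let $d\ge1$. A similitude $\phi:T_X\to T_Y$ of degree $d$ is induced by an elementary rational map $X\dashrightarrow Y$ of degree $d$ if and only if
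\begin{enumerate}
\item the order of $T_Y/\phi(T_X)$ divides $d^4$,
\item $\phi$ extends at every odd prime dividing $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\phi=\tau_*$ with $\tau$ elementary. By factoring the isogenies, we write $\tau$ as a composition of steps of prime degree, which we consider in order, starting from $Y$.

Let $p$ be odd. A step induced by an isogeny $g$ extends at $p$, by means of $g_*$ on $\mathrm H_2$. A step of degree two is bijective over $\Z_p$, so it extends at $p$ provided that the period lattice of its target embeds primitively into $\UU_p$. By induction, all the steps extend at $p$. By theorem \ref{local}(2), so does their composition. This proves (2). Moreover $(T_Y/\phi(T_X))\otimes\Z_p$ injects into the cokernel of $\Phi$, whose order is the $p$-part of $d^3$.

It remains to bound the $2$-part of the cokernel. Let $2^{a_1},\dots,2^{a_k}$ be the orders of the cokernels of the steps of degree two. We must show that $\sum a_j\le4k$. We have $a_j\le\rk T_Y\le5$. Suppose that $a_j=5$. By theorem \ref{prime}, the period lattice of the target of this step, reduced modulo $2$, is a five-dimensional subspace of $H^4$. Its bilinear form is therefore non-zero modulo $2$. This property is not affected by steps of odd degree, and it fails for $T_Y=T_A(2)$. So $j>1$, and the property holds for the source of the $(j-1)$-th step of degree two. For that step, in the notation of theorem \ref{prime}, the space $S/2T$ carries a non-zero alternating form. Thus $\dim S/2T\ge2$ and $a_{j-1}\le3$. Every $5$ in the sequence $(a_j)$ is immediately preceded by a number at most $3$, which proves (1).

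Conversely, let $2^k$ be the $2$-part of $d$. We assume (2) and that the $2$-part of the cokernel has order at most $2^{4k}$, and we argue by induction on the odd part of $d$. The case $d=2^k$ is proposition \ref{tower} below.

Let $p$ be an odd prime dividing $d$. Put $\Lambda=\mathrm H_2(A,\Z_p)$ and regard $S=\phi(T_X)$ as a subgroup of $T_A$. By (2) and theorem \ref{local}(2), there is a sublattice $M\subset\Lambda$, namely the image of $\Phi$, with
$$M(1/d)\simeq\UU_p\quad\textrm{and}\quad M\cap(T_A\otimes\Z_p)=S\otimes\Z_p.$$
Since $q(M+p\Lambda)\subset p\Z_p$, theorem \ref{local}(1) gives a lattice $M_1\supset M+p\Lambda$ with $M_1(1/p)\simeq\UU_p$. Dualizing the inclusions $p\Lambda\subset M_1$ and $M\subset M_1$, we find
$$M_1\subset\Lambda\quad\textrm{and}\quad (d/p)M_1\subset M.$$
In particular $M_1/p\Lambda$ is a Lagrangian of $\Lambda/p\Lambda=\bigwedge^2\Gamma$, where $\Gamma=\mathrm H_1(A,\F_p)$.

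The Lagrangians of $\bigwedge^2\Gamma$ correspond to the planes of the Klein quadric. They are the spaces $\bigwedge^2\Gamma'$, with $\Gamma'$ a hyperplane, and the spaces $v\wedge\Gamma$, with $v\ne0$. Poincar\'e duality gives a Hodge isometry $\mathrm H_2(A,\Z)\simeq \mathrm H_2(\hat A,\Z)$, where $\hat A$ is the dual abelian surface (\cite{Sh}). It sends $v\wedge\Gamma$ to $\bigwedge^2(v^\perp)$, where $v^\perp\subset\Gamma^*$. By theorem \ref{large}, its restriction to period lattices is induced by an isomorphism $\kum(A)\simeq\kum(\hat A)$. Replacing $A$ by $\hat A$ if necessary, we may thus assume that $M_1/p\Lambda=\bigwedge^2\Gamma'$.

The hyperplane $\Gamma'$ defines an isogeny $g:B\to A$ of degree $p$ with $g_*\mathrm H_2(B,\Z_p)=M_1$. The group $S_1=g_*T_B$ equals $T_A\cap M_1$, so $(d/p)S_1\subset S\subset S_1$. Hence $\phi=g_*\phi'$, where $\phi':T_X\to T_{\kum(B)}$ is a similitude of degree $d/p$. The inclusion $M\subset M_1$ shows that $\phi'$ extends at $p$. At all other primes $g_*$ is bijective on $\mathrm H_2$, so the remaining hypotheses pass from $\phi$ to $\phi'$. By induction, $\phi'$ is induced by an elementary map, and then so is $\phi$.
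\end{proof}

\begin{prop}\label{tower}
Let $Y$ be a K3 surface with $T_Y=P(2)$, where $P$ is an even lattice of rank $r\le5$ such that $P\otimes\Z_2$ is primitive in $\UU_2$. Let $X$ be a K3 surface. Every similitude $T_X\to T_Y$ of degree $2^k$ whose cokernel has order at most $2^{4k}$ is induced by a composition of $k$ rational maps of degree two between K3 surfaces.
\end{prop}

\begin{proof}
For $k=0$ this is theorem \ref{large}, so let $k\ge1$. All products below are computed in $P$. The image $S$ of the similitude satisfies
$$2^kP\subset S\subset P,\qquad T_X=S(2^{1-k}),\qquad q(S)\subset2^{k-1}\Z.$$

\noindent\textit{Claim:} There is a group $S'$ with $S+2^{k-1}P\subset S'\subset P\cap\frac12S$ and $q(S')\subset2^{k-1}\Z$, such that $(S/2S',\,2^{1-k}q)$ embeds into $H^3$.

\noindent\textit{Proof of the claim:} The values of $q$ on $S+2^{k-1}\UU_2$ are divisible by $2^{k-1}$. By theorem \ref{local}(1), this lattice lies in a lattice $M$ with $M(2^{1-k})\simeq\UU_2$. From $M\cdot2^{k-1}\UU_2\subset2^{k-1}\Z_2$ we get $M\subset\UU_2$. Put $S'=M\cap\frac12S$. It contains $S+2^{k-1}P$, and it lies in $P$ by primitivity. Finally $S/2S'=S/(S\cap2M)$ is a subspace of $M/2M\simeq H^3$. This proves the claim.

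Let $X'$ be the K3 surface with period lattice $S'(2^{2-k})$. The inclusions $S\subset S'\subset P$ give similitudes
$$T_X\longrightarrow T_{X'}\longrightarrow T_Y$$
of degrees $2$ and $2^{k-1}$. The bilinear form of $T_{X'}$ is divisible by $2$. By the claim, lemma \ref{finite} and theorem \ref{prime}, the first similitude is induced by a map of degree two whenever $\dim S'/S\le4$. If $r\le4$, this is automatic, as is the bound on the cokernel of the second similitude, and we conclude by induction on $k$. For $r=5$ we distinguish two cases.

\textit{Case 1: $S\cdot S\subset2^k\Z$.} Since $P/2P$ is a hyperplane of $H^3$, its bilinear form has rank four. By lemma \ref{index} below, $[P:S]\ge2^{2k}$. Lemma \ref{chain} then provides a chain $P=S_0\supset\dots\supset S_k=S$. The bilinear form of each $S_j(2^{1-j})$ is divisible by $2$, so this lattice is the period lattice of a K3 surface $X_j$, with $X_0=Y$ and $X_k=X$. Moreover
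$$\dim S_j/S_{j+1}\le4\quad\textrm{and}\quad\dim S_{j+1}/2S_j\le3.$$
By lemma \ref{finite} and theorem \ref{prime}, the inclusion $S_{j+1}\subset S_j$ is induced by a map $X_{j+1}\dashrightarrow X_j$ of degree two.

\textit{Case 2: $S\cdot S\not\subset2^k\Z$.} As $S'\cdot S'\subset2^{k-1}\Z$, we have $S\ne2S'$. So $\dim S'/S\le4$ and the map $X\dashrightarrow X'$ exists. The lattice $S'(2^{1-k})$ is even and its bilinear form is non-zero modulo $2$, hence of rank at least two modulo $2$. On the sublattice $2^{k-1}P$, this form is divisible by $2^{k-1}$. Lemma \ref{index} gives $[S':2^{k-1}P]\ge2^{k-1}$, that is, $[P:S']\le2^{4(k-1)}$. Thus either $k=1$ and $X'=Y$, or case 1 applies to $T_{X'}\to T_Y$.
\end{proof}

\begin{lemma}\label{index}
Let $P$ be a free $\Z$-module of finite rank with an integral symmetric form whose reduction modulo $2$ has rank $t$. If $S\subset P$ has finite index and $S\cdot S\subset2^k\Z$, then $2^{tk}$ divides $[P:S]^2$.
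\end{lemma}
\begin{proof}
Choose $P'\subset P$ of rank $t$ with odd determinant. The determinant of $S\cap P'$ is divisible by $2^{tk}$ and equals $[P':S\cap P']^2\det P'$. The index $[P':S\cap P']$ divides $[P:S]$.
\end{proof}

\begin{lemma}\label{chain}
Let $P$ be a lattice of rank five, not necessarily even. Let $2^kP\subset S\subset P$ with $S\cdot S\subset2^k\Z$ and $[P:S]=2^e$, where $2k\le e\le4k$. Then there is a chain $P=S_0\supset S_1\supset\dots\supset S_k=S$ such that
$$S_j\cdot S_j\subset2^j\Z,\qquad 2S_j\subset S_{j+1},\qquad 2\le\dim S_j/S_{j+1}\le4.$$
\end{lemma}
\begin{proof}
We use induction on $k$, the cases $k\le1$ being clear. Let $k\ge2$. Choose a basis $x_1,\dots,x_5$ of $P$ such that $S$ has a basis $2^{e_i}x_i$, with $0\le e_i\le k$. In $P/2P$, consider
$$B_-=\langle x_i\mid e_i=0\rangle\ \subset\ B_+=\langle x_i\mid e_i<k\rangle.$$
Call a subspace isotropic if the bilinear form vanishes on it; $B_-$ is isotropic. Let $B$ be an isotropic subspace of dimension $b$ with $B_-\subset B\subset B_+$, and let $S_1\subset P$ be its preimage. Then
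$$S_1\cdot S_1\subset2\Z,\qquad 2^{k-1}S_1\subset S\subset S_1,\qquad [S_1:S]=2^{e-5+b}.$$
The induction hypothesis, applied to $S\subset S_1(1/2)$, finishes the proof provided that
$$\lambda:=\max(1,\ 3+2k-e)\ \le\ b\ \le\ \mu:=\min(3,\ 1+4k-e).$$
Note that $\lambda\le\mu$. Let $b_-=\dim B_-$, and let $B_0$ be a maximal isotropic subspace of $B_+$ containing $B_-$, of dimension $m$. Every $b$ between $b_-$ and $m$ occurs. It is therefore enough to show that $b_-\le\mu$ and $m\ge\lambda$.

We have $e\le(5-b_-)k$. This gives $b_-\le3$ and $4k-e\ge(b_--1)k$. As $4k-e\ge0$, it follows that $b_-\le\mu$.

Let $n=\dim B_+$ and let $t$ be the rank of the form on $B_+$. The space $B_0$ contains the radical of $B_+$, so its orthogonal space $B_0^\perp$ in $B_+$ has dimension $2n-t-m$. The map $x\mapsto x\cdot x$ is linear over $\F_2$, and by maximality its kernel on $B_0^\perp$ is $B_0$. Hence $2n-t-m\le m+1$. Lemma \ref{index}, applied to the span of the $x_i$ with $e_i<k$, now gives
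$$e\ \ge\ (5-n)k+\tfrac12tk\ \ge\ (\tfrac92-m)k.$$
Since $e\le4k$, we get $m\ge1$. If $m\le2$, then $e-2k\ge(\frac52-m)k\ge5-2m\ge3-m$. In all cases $m\ge\lambda$.
\end{proof}

\begin{remark}
A surface which dominates a K3 surface and is dominated by another one has Kodaira dimension zero, irregularity zero and $p_g=1$, so it is birational to a K3 surface. Hence the elementary maps of degree $2^k$ are exactly the rational maps whose monodromy group is a $2$-group. For these maps, condition (1) of theorem \ref{main} is the only one.
\end{remark}

\begin{prop}\label{explicit}
Let $\phi:T_X\to T_{\kum(A)}$ be a similitude of degree $d$, let $r=\rk T_A$, and let $p$ be an odd prime dividing $d$.
\begin{enumerate}
\item If $p^2\nmid d$, then $\phi$ extends at $p$ if and only if the pairing $(x,y)\mapsto\phi(x)\cdot y$ has rank at least $r-3$ modulo $p$.
\item If $r\le3$, then $\phi$ extends at $p$.
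\item If $p^2\nmid\det T_A$, then $\phi$ extends at $p$ if and only if $T_X/pT_X$ embeds into $H^3$.
\end{enumerate}
\end{prop}
\begin{proof}
We work over $\Z_p$. Let $S\subset T$ be the completions of $\phi(T_X)\subset T_{\kum(A)}$, and fix a primitive embedding $T\subset\UU_p$.

(1) Put $V=T/pT\subset H^3$ and $I=S/pT$. Let $s=\dim I$ and let $c$ be the rank of the pairing. The sublattices $M\subset\UU_p$ with $M(1/p)\simeq\UU_p$ are the preimages of the Lagrangians of $H^3$. So $\phi$ extends exactly when some Lagrangian $W$ satisfies $W\cap V=I$. The form $q$ vanishes on $I$, and such $W$ correspond to the Lagrangians of $I^\perp/I\simeq H^{3-s}$ which meet $(V\cap I^\perp)/I$ trivially. This last space has dimension $r-c-s$. By lemma \ref{finite}, $W$ exists if and only if $r-c-s\le3-s$.

(2) Let $p^k$ be the $p$-part of $d$ and put $S_j=S+p^jT$ for $0\le j\le k$. Then $S_j(p^{-j})$ is integral and $pS_j\subset S_{j+1}\subset S_j$. The argument of (1) applies successively to each of these inclusions, and its condition is empty.

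(3) The condition is clearly necessary. If it holds, lemma \ref{hensel} shows that $S$ is primitive in a lattice $M\simeq\UU_p(d)$. Regard $T$ as a submodule of $M\otimes\Q_p$. Since $dT\subset M$, we have $T\cdot M\subset\Z_p$. So $M+T$ is integral and lies in a lattice isometric to $\UU_p$. The lattice $T$ is primitive in it, because $T$ has no proper integral overlattice. The inclusion of $M$ is the required map $\Phi$.
\end{proof}

In the following cases we obtain a classification with no restriction on the kind of map.

\begin{corollary}\label{all maps}
Let $X$ be a K3 surface, let $Y=\kum(A)$ and let $d\ge1$. Assume one of the following:
\begin{enumerate}
\item $\rho(Y)\ge19$;
\item $\rho(Y)=18$ and $d=2^k$;
\item $\rho(Y)=18$, $d=3\cdot2^k$, and the form on $\NS(A)$ is not divisible by $3$;
\item $X$ is a Kummer surface, and $p^2\nmid\det T_A$ for every odd prime $p$ dividing $d$.
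\end{enumerate}
Then there is a rational map $X\dashrightarrow Y$ of degree $d$ if and only if there is a Hodge embedding $T_X(d)\hookrightarrow T_Y$ whose cokernel is killed by $d$. Every such embedding is induced by a rational map of degree $d$.
\end{corollary}
\begin{proof}
We must realize a given similitude $\phi$ of degree $d$. Its cokernel has order dividing $d^r$, where $r=22-\rho(Y)$. So cases (1) and (2) follow from theorem \ref{main} and proposition \ref{explicit}(2).

In case (4), write $X=\kum(B)$. By proposition \ref{explicit}(3), $\phi$ extends at the odd primes dividing $d$, and so the odd part of the order of its cokernel divides $d^3$. We only have to bound the $2$-part when $r=5$. Let $2^k$ be the $2$-part of $d$. The bilinear form of $T_B$ has rank four modulo $2$. By lemma \ref{index}, the image of $d\phi^{-1}:T_A\to T_B$ has index divisible by $2^{2k}$. The product of this index with the order of the cokernel of $\phi$ is $d^5$. Hence the latter divides $d^3$, and theorem \ref{main} applies.

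In case (3), put $T=T_Y$ and $S=\phi(T_X)+3T$, and let $Y_1$ be the K3 surface with period lattice $S(1/3)$. Proposition \ref{tower} applies to $T_X\to T_{Y_1}$, so it remains to realize the similitude $T_{Y_1}\to T_Y$ of degree three. If $S\cdot T\not\subset3\Z$, we use proposition \ref{explicit}(1) and theorem \ref{main}. Otherwise $S/3T$ lies in the radical of $T/3T$, which has dimension $l_3(\NS(A))\le1$. Thus $S/3T$ embeds into $\mathcal W_3$. The space $T/S$ has dimension at most four and a radical of dimension at most one. It therefore lies in a non-degenerate space of dimension at most five, and such a space embeds into every non-degenerate space of dimension six over $\F_3$. So $T/S$ embeds into $\mathcal V_3$, and theorem \ref{prime} applies.
\end{proof}

\begin{remark}\label{open}
Let $T_A=U^2$ or $T_A=U^2\oplus\langle-2\rangle$, and let $X$ be the K3 surface with $T_X=T_A(6)$. Theorem \ref{prime}, with $S=3T$, gives a cyclic triple cover $X\dashrightarrow\kum(A)$. Its similitude does not extend at $3$, by proposition \ref{explicit}(1). So the word ``elementary'' cannot be removed from theorem \ref{main} in Picard numbers $17$ and $18$. On the other hand, the case $\alpha=5$ of corollary \ref{two} shows that in Picard number $17$ some similitudes are induced by no rational map. We do not know whether this can happen in Picard number $18$.
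\end{remark}

\section{Even eights}

An even eight on a K3 surface $Y$ is a set $\Delta$ of eight disjoint smooth rational curves whose sum lies in $2\NS(Y)$. Taking the branch locus identifies the rational double covers $\tau:X\dashrightarrow Y$ by K3 surfaces, up to isomorphism over $Y$, with the even eights on $Y$ (\cite{N1}, \cite[\S4]{Me}). Put $S(\Delta)=\tau_*T_X\subset T_Y$. Theorem \ref{prime} describes the possible values of this invariant. We show that it is a complete invariant when the Picard number is large. The reduction to lattices is modelled on Ohashi's count of Enriques involutions (\cite{Oh}).

\begin{theorem}\label{eights}
Let $Y$ be a K3 surface with $\rho(Y)\ge16$. Two even eights $\Delta$ and $\Delta'$ lie in the same orbit of $\Aut(Y)$ if and only if some Hodge isometry of $T_Y$ maps $S(\Delta)$ onto $S(\Delta')$.
\end{theorem}
\begin{proof}
The condition is clearly necessary. For the converse, by theorem \ref{large} we may assume that $S(\Delta)=S(\Delta')=S$. Let $X$ and $X'$ be the double covers, $\iota$ and $\iota'$ their involutions, and $\Omega$ and $\Omega'$ the anti-invariant lattices. We identify $T_X$ and $T_{X'}$ with $S(1/2)$. Let $r\le6$ be their rank.

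Let $M$ be the primitive closure of $T_X\oplus\Omega$ in $\mathrm H^2(X,\Z)$. By lemma \ref{quotient}, the projection of $M$ to $T_X\otimes\Q$ is $T_Y(1/2)$. So $M/(T_X\oplus\Omega)$ is the graph of an embedding of quadratic spaces
$$\xi:T_Y/S\hookrightarrow D_\Omega\simeq E_8/2E_8\simeq H^4.$$
Define $M'$ and $\xi'$ in the same way. It is classical that $O(E_8)\to O(E_8/2E_8,q)$ is surjective. By Witt's theorem, some isometry $\Omega\to\Omega'$ then carries $\xi$ to $\xi'$. Together with the identity of $T_X$, it defines an isometry $M\to M'$.

\noindent\textit{Claim:} The lattice $K=M^\perp$ satisfies the hypotheses of theorem \ref{genus}.

\noindent\textit{Proof of the claim:} The lattice $K$ is primitive in $U^3\oplus E_8(-2)$ and is indefinite of rank $14-r\ge8$. For odd $p$ we have $l_p(K)=l_p(T_X)\le6$. Suppose that $\rk K=l_2(K)$, that is, $K\cdot K\subset2\Z$. Then the bilinear form vanishes on the image of $K/2K$ in $U^3/2U^3$, which thus has dimension at most three. So $K/2K$ meets $E_8/2E_8$ in dimension at least five, and the bilinear form of $E_8/2E_8$ cannot vanish on this intersection. Lifting two vectors on which it is non-zero, we find $x,y\in K$ with
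$$x\cdot x\equiv y\cdot y\equiv0,\qquad x\cdot y\equiv2\pmod4.$$
They span an even unimodular plane in the integral lattice $K(1/2)\otimes\Z_2$, and such a plane is an orthogonal summand. This proves the claim.

Hence $M\to M'$ extends to a Hodge isometry $g:\mathrm H^2(X,\Z)\to \mathrm H^2(X',\Z)$, and $g\iota_*=\iota'_*g$. There are an isomorphism $u:X\to X'$ and an element $w$ of the Weyl group of $X'$ with $u_*=\pm wg$. The automorphism $u\iota u^{-1}\iota'$ acts as $w\iota'_*w^{-1}\iota'_*$. This element lies in the Weyl group and preserves the ample cone, so it is trivial. Therefore $u\iota=\iota'u$, and $u$ descends to an automorphism of $Y$ mapping $\Delta$ to $\Delta'$.
\end{proof}

\begin{corollary}
The orbits of even eights on $\kum(A)$ under its automorphism group correspond bijectively to the subspaces of $T_A/2T_A$ of codimension at most four, modulo the Hodge isometries of $T_A$. If the only Hodge isometries are $\pm1$, which is always the case in Picard numbers $17$ and $19$, the number of orbits is as follows.
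\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccc}
\hline
$\rho(\kum(A))$&$17$&$18$&$19$&$20$\\ \hline
\textup{orbits of even eights}&$373$&$67$&$16$&$5$\\ \hline
\end{tabular}}
\end{center}
\end{corollary}
\begin{proof}
Combine corollary \ref{two} with theorem \ref{eights}. A period lattice of odd rank has no Hodge isometries other than $\pm1$ (\cite[Chapter 3]{Hu}). The spaces $\F_2^5$, $\F_2^4$, $\F_2^3$ and $\F_2^2$ have $374$, $67$, $16$ and $5$ subspaces respectively, and only the zero subspace of $\F_2^5$ is excluded.
\end{proof}

In particular, each of the $373$ surfaces listed in \cite{Me} covers the general jacobian Kummer surface with degree two in exactly one way, up to automorphisms of the two surfaces.

\end{document}
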